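# Sharp relaxation laws for a multimode bosonic tunneling junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a self-trapped bosonic junction takes to relax under phase noise of rate $\kappa$. For the four-mode junction of Fischer and Wimberger, fits for $N=20$ atoms gave refilling times $\propto\kappa^{-\alpha}$ with $\alpha\approx0.8$–$0.9$. We prove upper and lower bounds with matching exponents. Let $\Lambda=UN/J$. Noise on all modes gives the refilling time $\Lambda^{2+o(1)}/\kappa$. Noise on the excited mode alone gives, at fixed $\kappa/J$, the much longer equilibration time $\Lambda^{4+o(1)}/\kappa$, and the final filling is exactly $(N+2)/(N+1)$. For a chain with one noisy end, or a box with one noisy face, the time is $\Lambda^{2d+o(1)}/\kappa$, where $d$ is the largest distance from the noise.

## I. Introduction

The refilling of an emptied site in an optical lattice probes transport far from equilibrium [1]. Interactions trap the atoms in the neighbouring wells, and few-mode models show how phase noise releases them [2]. Fischer and Wimberger [3] gave the depleted well a second mode and simulated three incoherent processes. Their refilling times followed power laws in the incoherent rate, with exponents between 0.84 and 0.89. With noise on the excited mode only, the filling levelled off below 0.8.

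For noise on every site, Poletti et al. [4] found the time scale $U^2N^2/(\kappa J^2)$ by adiabatic elimination. Rigorous upper bounds on Lindblad relaxation times come from hypocoercivity [5]. Choe and Kang [6] extended these to noise that reaches some degrees of freedom only indirectly. They obtained upper bounds for spin chains and left the optimal scaling open. For classical chains damped at one end, the decay of special high-energy states is known to follow power laws whose exponent grows with the distance to the damping [7]. We know of no earlier matching bounds for interacting bosons with local noise. Such bounds are our main result.

We consider $N$ bosons on a fixed connected graph of $M$ modes, with

$$H=\sum_j\epsilon_jn_j+\frac U2\sum_jn_j(n_j-1)-\frac J2\sum_{\langle jk\rangle}\eta_{jk}K_{jk},\qquad K_{jk}=a_j^\dagger a_k+a_k^\dagger a_j .$$

The real weights $\eta_{jk}\neq0$ are fixed. Phase noise on a set $\mathcal S$ of modes gives

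$$\dot\varrho=\mathcal L\varrho=-i[H,\varrho]-\frac\kappa2\sum_{r\in\mathcal S}[n_r,[n_r,\varrho]]. \tag{1}$$

We write $\Omega=UN$ and $\Lambda=1/\lambda=\Omega/J$. The offsets are $\epsilon_j=\beta_j\Omega+O(U)$ with fixed $\beta_j$.

In the junction, the outer modes 0 and 3 couple to the ground mode 1 with weight 1, and to the excited mode 2 with weight $\eta$. Only mode 2 has an offset, with $\beta_2=\beta\in[0,1)$. The choice $\epsilon_2=U(N/2-1)$ of Ref. [3] has $\beta=1/2$. The atom number is even, and the initial state is $|N/2,0,0,N/2\rangle$. The three models are:

- **Model I:** phase noise on all modes.
- **Model II:** phase noise on mode 2 only.
- **Model III:** jump operators $a_1^\dagger a_2$ and $a_2^\dagger a_1$, with rates $\gamma_\downarrow,\gamma_\uparrow>0$, in place of phase noise.

The filling is $f(t)=\langle n_1\rangle/\langle n_0\rangle$, and $\tau_{1/2}$ is the first time at which $f=f_\infty/2$. The equilibration time $\tau_{\rm eq}$ is the time after which the distribution of $n_1$ stays within total variation distance $\theta$ of its limit. Here $\theta>0$ is any sufficiently small fixed tolerance. We say that a state *relaxes within* a time $t$ if from then on it is within trace distance $\theta$ of its limit.

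Fix arbitrary positive numbers $\kappa_0,a,q,\xi$. Our bounds hold in the following ranges:

$$\text{upper bounds:}\quad\Lambda\ge1,\quad0<\kappa\le\kappa_0U;$$
$$\text{lower bounds:}\quad N\ge N_0,\quad\Lambda\ge N^a,\quad\kappa\ge J\Lambda^{-q}.$$

The constants $c,C,N_0$ may depend on the graph and on the fixed numbers, but never on $N,U,J,\kappa$. Both ranges contain the limit $N\to\infty$ at fixed $U,J,\kappa$. The upper bounds have the form

$$t_k=C\,\frac{\Lambda^{2k}}{\kappa}\,(N\Lambda)^{\xi}.$$

Since $\xi$ is arbitrarily small, $t_k=\Lambda^{2k+o(1)}/\kappa$ in the common range.

## II. Analysis of the master equation by echoes and entropy production

Put $x=n/N$. A *word* is a product of factors $a_j^\dagger a_k/N$ and $\phi(x)$. Here $\phi$ is smooth, and each derivative is bounded on compact sets uniformly in the parameters. Let $\mathcal A$ be the class of sums of boundedly many words of bounded length. Its elements have bounded operator norm $\|\cdot\|$.

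A word $A$ has a *shift* $m\in\mathbb Z^M$, defined by $[n_j,A]=m_jA$, and $\phi(x)A=A\phi(x+m/N)$. This identity, the commutation relations and the Leibniz rule show that $\mathcal A$ is closed under

$$\{A,B\}=iN[A,B],$$

and that shifts add. We have $H=N\Omega h$ with $h=h_0+\lambda v$, where $v\in\mathcal A$ is the hopping term and

$$h_0(x)=\tfrac12|x|^2+\sum_j\epsilon_jx_j/\Omega-1/(2N).$$

### Upper bounds

Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm and $D$ the dimension of the Hilbert space. Let $\Psi$ be the infimum of $\|\mathcal LX+i\omega X\|_2$ over real $\omega$ and traceless $X$ with $\|X\|_2=1$. On traceless operators, $\mathcal L$ generates a contraction semigroup. Wei's theorem [8] bounds the norm of such a semigroup by $e^{\pi/2-\Psi t}$. Hence

$$\|\varrho(t)-\mathbb 1/D\|_1\le\sqrt D\,e^{\pi/2-\Psi t}. \tag{2}$$

To bound $\Psi$ from below, it suffices to consider $X,\omega$ with $\psi=\|\mathcal LX+i\omega X\|_2\le\kappa$. Put $\delta=\sqrt{2\psi/\kappa}$. Then

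$$\|[n_r,X]\|_2\le\delta\quad(r\in\mathcal S),\qquad\|[H,X]-\omega X\|_2\le C\Omega\delta. \tag{3}$$

The first bound follows from the real part of $\mathrm{Tr}\,X^\dagger(\mathcal LX+i\omega X)$. The second follows from $\|[n_r,[n_r,X]]\|_2\le N\delta$ and $\kappa\le\kappa_0U$.

Define the *defect* of a unitary by $\mathsf d(W)=\|WXW^\dagger-X\|_2$. It is subadditive under products, and $|\mathsf d(W)-\mathsf d(W')|\le2\|W-W'\|$. By (3), $\mathsf d(e^{i\varphi n_r})\le\pi\delta$ for $r\in\mathcal S$ and all $\varphi$.

We pass this approximate invariance on to other unitaries by composing flows, an idea that goes back to Hörmander [9]. Product formulas of high order keep the loss in $N$ small.

**Lemma 1 (echo).** Let $R_i$ be boundedly many one-body unitaries with $\mathsf d(R_i)\le\rho$. Let $c_i=\pm1$ with $\sum c_i=0$, and suppose that

$$\sum_ic_iR_iHR_i^\dagger=\nu K,\qquad0<\nu\le C\Omega .$$

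Then, for even $p$, $\zeta\ge1$ and $|s|\le\pi$,

$$\mathsf d(e^{isK})\le C_p\frac\Omega\nu\,\zeta\,(\rho+\delta'),\qquad\delta'=\delta+N\zeta^{-p}.$$

*Proof.* We use the following result on Suzuki's formulas [10]. For Hermitian $B_i$, there is a product of a fixed number of factors $e^{ibuB_i}$ that approximates $e^{iu\sum B_i}$. The real coefficients $b$ are fixed and sum to one for each $i$. The error is at most $C_p|u|^{p+1}$ times the largest norm of a nested commutator of $p+1$ of the $B_i$.

Take $B_i=c_iR_iHR_i^\dagger\in N\Omega\mathcal A$. The nested commutators then have norm at most $C_pN\Omega^{p+1}$. Apply the formula $l=\lceil\zeta\Omega/\nu\rceil$ times with $u=s/(\nu l)$. The result approximates $e^{isK}$ within $C_plN\zeta^{-p-1}$.

By (3), conjugation with one factor maps $X$ to $e^{ibuc_i\omega}X$, up to an error $2\rho+C_p\delta$. These errors add over the $O(l)$ factors. The phases cancel because $\sum c_i=0$. ∎

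Our applications end with an inequality

$$1\le C_p\Lambda^k\zeta^{k+1}\delta'\qquad\text{for all even }p\text{ and all }\zeta\ge1. \tag{4}$$

Choose $\zeta=\zeta_0(N\Lambda)^{\xi/(4k+4)}$, then $p$ large, and then $\zeta_0$ large. The term $N\zeta^{-p}$ now contributes at most $1/2$ to (4). Therefore $\Psi\ge c\kappa\Lambda^{-2k}(N\Lambda)^{-\xi/2}$. Since $D$ is polynomial in $N$, Eq. (2) shows that **(4) implies relaxation of every state within $t_k$.**

The next lemma uses the graph infection rule of quantum control [11]. At first, call the modes of $\mathcal S$ *reached*. In one round we open two kinds of bonds:

- every bond between two reached modes;
- the bond from a reached mode to its unreached neighbour, if it has exactly one such neighbour.

The ends of the open bonds then count as reached. Let $d_{\rm f}\ge1$ be the number of rounds after which the open bonds connect all modes.

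**Lemma 2.** If $d_{\rm f}<\infty$, every state relaxes to $\mathbb 1/D$ within $t_{d_{\rm f}}$.

*Proof.* Suppose that $e^{i\varphi n_j}$ has defect at most $\rho$ for all reached $j$ and all $\varphi$. For a set $I$ of reached modes, put $R_I=\exp(i\pi\sum_{j\in I}n_j)$. Average $R_IHR_I^\dagger$ over $I$ with a sign.

The sign $(-1)^{|I\cap\{j,k\}|}$ isolates the hopping between two reached modes $j,k$. The sign $(-1)^{|I\cap\{j\}|}$ isolates the hopping from $j$ to its unreached neighbours. Lemma 1 with $\nu\propto J$ therefore gives $\mathsf d(e^{isK_{jk}})\le C\Lambda\zeta(\rho+\delta')$ for every bond opened in this round. Conjugation with $e^{i\pi K_{jk}/2}$ exchanges $n_j$ and $n_k$. So the phase rotations of newly reached modes obey a bound of the same form.

Every element of $U(M)$ is a bounded product of phase rotations and two-mode rotations along a connected set of bonds. After $d_{\rm f}$ rounds, all of $U(M)$ thus has defect at most $C(\Lambda\zeta)^{d_{\rm f}}\delta'$. This group acts irreducibly, so the Haar average of the traceless operator $X$ vanishes. Hence $1=\|X\|_2\le C(\Lambda\zeta)^{d_{\rm f}}\delta'$, which implies (4). ∎

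### Lower bounds

We first give a speed limit in terms of entropy production. Bounds of this type are known [12].

**Lemma 3.** If $F$ is Hermitian and $i[H,F]=\sum_{r\in\mathcal S}[n_r,Z_r]+E$, then

$$|\langle F\rangle_t-\langle F\rangle_0|\le t\|E\|+\sqrt{\frac{2t\ln D}{\kappa}}\sum_{r\in\mathcal S}\Big(\|Z_r\|+\frac\kappa2\|[n_r,F]\|\Big).$$

*Proof.* By continuity we may assume that $\varrho$ has full rank. Let $p_i$ be its eigenvalues, and in its eigenbasis put

$$\mathcal J_r=\sum_{i,j}|(n_r)_{ij}|^2(p_i-p_j)(\ln p_i-\ln p_j).$$

The entropy grows at the rate $\frac\kappa2\sum_r\mathcal J_r$, so $\int_0^t\mathcal J_r\,dt'\le2\ln D/\kappa$. The logarithmic mean is at most the arithmetic mean. The Cauchy–Schwarz inequality therefore gives, for any $Z$,

$$|\langle[n_r,Z]\rangle|\le\Big(\sum_{i,j}|Z_{ji}|^2\frac{p_i+p_j}2\Big)^{1/2}\mathcal J_r^{1/2}\le\|Z\|\mathcal J_r^{1/2}.$$

Apply this to $\frac d{dt}\langle F\rangle=\langle E\rangle+\sum_r\langle[n_r,Z_r-\frac\kappa2[n_r,F]]\rangle$ and integrate. ∎

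Suitable observables $F$ come from a resonant normal form, as in Nekhoroshev theory and its Bose–Hubbard version [13]. Fix a point $x^*$ of the simplex and put $\omega^*_j=x_j^*+\beta_j$. Call a shift $m$ *resonant* if $m\cdot\omega^*=0$. A *hop* is the shift of $a_j^\dagger a_k$ along a bond.

**Lemma 4.** Fix an order $p$. For every small enough $\sigma>0$ and large $N$, there is a unitary $W$ with

$$WhW^\dagger=h_0+\lambda G+\lambda B+O(\lambda^{p+1}),\qquad G=\sum_{k=1}^p\lambda^{k-1}G_k .$$

The operators $G_k,B\in\mathcal A$ are Hermitian, and the following hold.

1. The shifts in $G_k$ are resonant sums of $k$ hops.
2. $B$ annihilates all Fock states with $|x-x^*|\le3\sigma$.
3. For $A\in\mathcal A$, both $WAW^\dagger$ and $W^\dagger AW$ have expansions $A+\sum_{k=1}^p\lambda^kA_k+O(\lambda^{p+1})$ with $A_k\in\mathcal A$. The shifts in $A_k$ differ from those in $A$ by $k$ hops.
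4. If $A$ is a function of $x_z$, then $A_k$ involves only modes within distance $k$ of $z$.

*Proof.* A word of shift $m$ satisfies $\{h_0,A\}=iA\Delta_m(x)$, where

$$\Delta_m(x)=\sum_jm_j(x_j+\epsilon_j/\Omega)+|m|^2/(2N).$$

Only finitely many shifts are sums of at most $p$ hops. For small $\sigma$ and large $N$, the nonresonant ones satisfy $|\Delta_m|\ge c$ on $|x-x^*|\le3\sigma$. Choose a smooth odd function $\vartheta$ with $\vartheta(y)=1/y$ for $|y|\ge c$.

Suppose that the orders below $k$ have the required form. Write the term of order $k$ as $G_k+\sum_mA^{(m)}$, where $A^{(m)}$ collects the words of nonresonant shift $m$. Put

$$T_k=-i\sum_mA^{(m)}\vartheta(\Delta_m).$$

This is Hermitian, because $\Delta_m(x-m/N)=-\Delta_{-m}(x)$. Conjugation with $e^{iN\lambda^kT_k}$ leaves lower orders unchanged and adds $\{T_k,h_0\}$ at order $k$. The nonresonant part becomes $\sum_mA^{(m)}[1-\Delta_m\vartheta(\Delta_m)]$, which has property 2.

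Let $W$ be the product of these $p$ unitaries. The Taylor coefficients of each conjugation are nested brackets, so they lie in $\mathcal A$. The remainders are integrals of unitary conjugates of such brackets. This gives the error bounds and, since shifts add, properties 1 and 3.

Finally, words on disjoint sets of modes commute, and $\Delta_m$ involves only modes with $m_j\ne0$. By induction, each word of $T_k$ lives on a connected set of at most $k$ bonds. The same then holds for $A_k$ in property 4, and there the set contains $z$. ∎

Because $\Lambda\ge N^a$, powers of $N$ can be absorbed into $\lambda^p$. We call a term *negligible* if it is $O(J\lambda^P)$, with $P$ as large as we wish once $p$ is large. Because $\kappa\ge J\Lambda^{-q}$, such terms contribute $o(1)$ in Lemma 3 on all time scales below.

**Lemma 5 (frozen occupations).** In models I and II, put $x^*=(\frac12,0,0,\frac12)$. For $t\le c\Lambda^2/(\kappa\ln N)$, we have $|x-x^*|\le0.02$ with probability at least $0.98$.

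*Proof.* Use Lemma 4 with $\sigma\le0.02$, and put

$$Q=h_0-\omega^*\!\cdot x+\tfrac12|x^*|^2+\lambda G=\tfrac12|x-x^*|^2+O(1/N)+\lambda G .$$

Since $G$ commutes with $\omega^*\!\cdot x$, the operator $Q$ commutes with $h_0+\lambda G$. Let $F=W^\dagger\chi(Q)W$. Here $\chi$ is smooth and compactly supported, $0\le\chi\le1$, $\chi(0)=1$, and $\chi=0$ above $\sigma^2/4$.

Let $P_s$ project onto $|x-x^*|>s$. Consider a normalized eigenvector $\varphi$ of $Q$ with eigenvalue at most $\sigma^2/4$. The operator $G$ changes $x$ by at most $C/N$. For $s\ge\sigma$, the eigenvalue equation therefore gives

$$\|P_s\varphi\|\le C\lambda\|P_{s-C/N}\varphi\|.$$

Iterating $p$ times and summing over eigenvectors yields $\|B\chi(Q)\|\le C\sqrt D\lambda^p$. So $[H,F]$ is negligible.

The Fourier representation of $\chi$ gives $\|[Y,\chi(Q)]\|\le C\|[Y,Q]\|$ for any $Y$. It also gives $\|\chi(Q)-\chi(Q')\|\le C\|Q-Q'\|$ for Hermitian $Q'$. Property 3 then implies

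$$\|[n_r,F]\|\le C\lambda,\qquad\|F-\chi(\tfrac12|x-x^*|^2)\|=o(1).$$

Thus $\langle F\rangle_0=1-o(1)$. By Lemma 3, $\langle F\rangle$ changes by at most $o(1)+C\lambda\sqrt{\kappa t\ln N}$. ∎

**Lemma 6 (barrier).** Let the mode $z$ have distance $d\ge1$ from $\mathcal S$, and let $x^*$ be the point with $x^*_z=1$. Let $\chi=\chi(x_z)\in[0,1]$ be smooth, equal to 0 below $1-\sigma$ and to 1 above $1-\sigma/2$. Then $F=W^\dagger\chi W$ satisfies

$$\|F-\chi\|\le C\lambda,\qquad\|[n_r,F]\|\le C\lambda^d\quad(r\in\mathcal S),$$
$$i[H,F]=\Omega\,W^\dagger\{\lambda G,\chi\}W+\text{negligible terms}. \tag{5}$$

If all resonant shifts have $m_z=0$, then $\langle\chi\rangle$ changes by at most $o(1)+C\lambda^d\sqrt{\kappa t\ln N}$ for $t\le\Lambda^{2d}/\kappa$.

*Proof.* The first bound is property 3. By property 4, the terms of $F$ of order below $d$ commute with $n_r$. This gives the second bound. Property 2 gives $B\chi=\chi B=0$, and $h_0$ commutes with $\chi$, which proves (5). Under the last assumption $\{G,\chi\}=0$, and Lemma 3 applies with $Z_r=0$. ∎

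In the state $\mathbb 1/D$, the event $x_z\ge1-\sigma/2$ has probability

$$\binom{\lfloor\sigma N/2\rfloor+M-1}{M-1}\Big/\binom{N+M-1}{M-1}\ge(\sigma/4)^{M-1}. \tag{6}$$

An initially empty mode has $\langle\chi\rangle=0$. It cannot equilibrate until $\langle\chi\rangle$ has grown by a fixed amount.

## III. The three junction models and larger lattices

### A. Noise on every mode

**Theorem 1.** In model I, every state relaxes to $\mathbb 1/D$, so $f_\infty=1$. Moreover,

$$\frac{c\,\Lambda^2}{\kappa\ln N}\le\tau_{1/2},\ \tau_{\rm eq}\le\frac{C\Lambda^2}{\kappa}(N\Lambda)^\xi .$$

*Proof.* Here $d_{\rm f}=1$, so Lemma 2 gives the upper bounds. While Lemma 5 applies, $\langle x_1\rangle\le0.04$ and $\langle x_0\rangle\ge0.47$, so $f<0.1$. The event $x_1\le0.02$ then has probability at least $0.98$, whereas its stationary probability is below $0.1$ for large $N$. This gives the lower bounds. ∎

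The time scale of Ref. [4] is thus the refilling time of the junction, up to factors that grow more slowly than any power.

### B. Noise on the excited mode only

Lemma 2 does not apply to model II, because mode 2 has two unreached neighbours. Indeed, the reflection $\Pi$ that exchanges modes 0 and 3 is conserved. The initial state lies in the even sector $\Pi=1$.

**Theorem 2.** In model II the following hold.

(a) Every state in the even sector relaxes to the maximally mixed state of that sector within $C\kappa^{-1}\Lambda^4(N\Lambda)^\xi$. The final filling is

$$f_\infty=\frac{N+2}{N+1}.$$

(b) Put $\kappa_*=\kappa$ if $\beta$ is zero or irrational, and $\kappa_*=(\kappa+J)^2/\kappa$ otherwise. Then

$$\tau_{\rm eq}\ge\frac{c\,\Lambda^4}{\kappa_*\ln N}.$$

Over the same time, the state with all atoms in mode 1 keeps $\langle n_1\rangle\ge0.9N$.

(c) $\tau_{1/2}\ge c\Lambda^2/(\kappa\ln N)$.

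Hence $\tau_{\rm eq}=\Lambda^{4+o(1)}/\kappa$. For rational $\beta\ne0$, which includes the offset of Ref. [3], this conclusion requires $\kappa/J$ to be bounded below. At fixed $U,J,\kappa$ and any $\beta\in[0,1)$, the equilibration time grows as $N^{4+o(1)}$, against $N^{2+o(1)}$ in model I.

Introduce $a_\pm=(a_0\pm a_3)/\sqrt2$, so that $\Pi=(-1)^{n_-}$. The hopping term is $-J(K_{+1}+\eta K_{+2})/\sqrt2$. The occupation $n_-$ changes only through the interaction term

$$\frac\Omega4K,\qquad K=(a_+^{\dagger2}a_-^2+a_-^{\dagger2}a_+^2)/N .$$

We need a Poincaré inequality for this pair hopping, uniform in $N$.

**Lemma 7.** Let $Y$ be a traceless function of $n_-$ on the even sector. If $\|e^{isK}Ye^{-isK}-Y\|_2\le\rho$ for $0\le s\le1$, then $\|Y\|_2\le C\rho$.

*Proof.* The average $\bar Y=\int_0^1e^{isK}Ye^{-isK}ds$ satisfies $\|\bar Y-Y\|_2\le\rho$ and $\|[K,\bar Y]\|_2\le\rho$. Hence, for every $Z$,

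$$|\mathrm{Tr}\,[K,Z]^\dagger Y|\le\rho\,(\|Z\|_2+\|[K,Z]\|_2). \tag{7}$$

The operator $K$ preserves the blocks of fixed $n_1,n_2$. Consider a block with $n_++n_-=L\ge N/2$. Label its states by $n_-=2k$, where $0\le k\le\ell=\lfloor L/2\rfloor$. Then $K$ is tridiagonal, with off-diagonal entries

$$w_k=N^{-1}\sqrt{(2k+1)(2k+2)(L-2k)(L-2k-1)} .$$

With $\mu_k=\min(k+1,\ell-k)$, this formula gives

$$w_k\ge\mu_k/4,\qquad|\ln(w_{k+1}/w_k)|\le C/\mu_k .$$

Let $y_k$ be the values of $Y$, and $\bar y_L$ their mean in the block. Put $u_k=y_k-\bar y_L$, $s_L^2=\sum_k|u_k|^2$ and $\Phi_k=\sum_{i\le k}u_i$. Since $\Phi_\ell=0$, Hardy's inequality can be applied from both ends. It gives $\sum_{k<\ell}|\Phi_k|^2/\mu_k^2\le8s_L^2$. Choose

$$Z=\sum_{k<\ell}\frac{\Phi_k}{2w_k}\big(|k+1\rangle\langle k|-|k\rangle\langle k+1|\big).$$

The diagonal entries of $[K,Z]$ are $u_k$. Its only other entries, at $(k+2,k)$ and $(k,k+2)$, are

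$$\frac12\Big(\frac{w_{k+1}}{w_k}\Phi_k-\frac{w_k}{w_{k+1}}\Phi_{k+1}\Big).$$

Their modulus is at most $C(|u_{k+1}|+|\Phi_k|/\mu_k)$. So $\|Z\|_2+\|[K,Z]\|_2\le Cs_L$ in this block, while $\mathrm{Tr}\,[K,Z]^\dagger Y=s_L^2$. Inserting the direct sum of these operators into (7) gives

$$\sum_{\text{blocks with }L\ge N/2}s_L^2\le C\rho^2 .$$

It remains to compare the block means. Put $y=\bar y_{N/2}$, and note that $s_L$ is nondecreasing in $L$. A block with $L\ge N/2$ is at most twice as long as one with $L=N/2$, and it contains the same first values $y_k$. Hence it satisfies $\sum_k|y_k-y|^2\le3s_L^2$. A block with $L<N/2$ satisfies $\sum_k|y_k-y|^2\le s_{N/2}^2$.

At least a quarter of all blocks have $L\ge N/2$. Therefore $\|Y-y\mathbb 1\|_2\le C\rho$. Since $Y$ is traceless, $\|Y\|_2\le\|Y-y\mathbb 1\|_2$. ∎

*Proof of Theorem 2.* (a) We use the method of Sec. II on the even sector and apply Lemma 1 three times.

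*First echo.* With $R=e^{i\pi n_2}$ we have $RHR^\dagger-H=\sqrt2\,\eta JK_{+2}$. Hence $\mathsf d(e^{isK_{+2}})\le C\Lambda\zeta\delta'$.

*Second echo.* Take $R=e^{i\pi K_{+2}}$. It maps $a_0\to-a_3$, $a_3\to-a_0$ and $a_2\to-a_2$, so it preserves the interaction and the offset. Thus $RHR^\dagger-H=\sqrt2JK_{+1}$, and $\mathsf d(e^{isK_{+1}})\le C\Lambda^2\zeta^2\delta'$.

As in Lemma 2, the whole group $U(3)$ of the modes $+,1,2$ now has defect at most $\rho=C\Lambda^2\zeta^2\delta'$. Its representations for different values of $n_-$ are irreducible and inequivalent. The Haar average $Y$ of $X$ is therefore a traceless function of $n_-$, and $\|X-Y\|_2\le\rho$.

*Third echo.* Up to a phase, $R=e^{i\pi n_-/2}$ belongs to this $U(3)$. It reverses the sign of the pair hopping and preserves all other terms, so $H-RHR^\dagger=\Omega K/2$. Now $\nu\propto\Omega$, and no further factor $\Lambda$ is lost: $\mathsf d(e^{isK})\le C\zeta\rho$.

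Lemma 7 gives $\|Y\|_2\le C\zeta\rho$. Hence $1=\|X\|_2\le C\Lambda^2\zeta^3\delta'$, which is (4) with $k=2$.

The stationary occupations are proportional to $\mathrm{Tr}(1+\Pi)n_j$. Only Fock states with $n_0=n_3$ contribute to $\mathrm{Tr}\,\Pi n_j$. With $A=N(N+2)/24$, we find

$$\mathrm{Tr}\,n_j=A(N+1)(N+3),$$
$$\mathrm{Tr}\,\Pi n_1=\sum_{k=0}^{N/2}k(2k+1)=A(2N+5),\qquad\mathrm{Tr}\,\Pi n_0=\sum_{k=0}^{N/2}\Big(\frac N2-k\Big)(2k+1)=A(N+1).$$

So $f_\infty=(N+2)(N+4)/[(N+1)(N+4)]$, as claimed.

(b) Apply Lemma 6 on the full Hilbert space, with $z=1$ and $d=2$. A shift is resonant when $m_1+\beta m_2=0$. If $\beta$ is zero or irrational, this forces $m_1=0$. Then $\langle\chi\rangle$ changes by at most $o(1)+C\lambda^2\sqrt{\kappa t\ln N}$.

For other $\beta\in(0,1)$, a resonant shift with $m_1\ne0$ has $|m_2|\ge2$. Every hop changes exactly one of $n_1,n_2$, by one unit. Such a shift therefore needs at least three hops, and the right side of (5) begins at order $\Omega\lambda^3$.

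Conjugation with $W$ adds one hop per order. So every word at the orders $\Omega\lambda^3$ and $\Omega\lambda^4$ has $m_2\neq0$. Such a word $A$ equals $[n_2,A/m_2]$. Consequently

$$i[H,F]=[n_2,Z]+E,\qquad\|Z\|\le CJ\lambda^2,\qquad\|E\|\le CJ\lambda^4 .$$

By Lemma 3, the change of $\langle\chi\rangle$ is at most

$$o(1)+CJ\lambda^4t+C\lambda^2\sqrt{\kappa_*t\ln N},$$

and here $J\le\kappa_*$.

In both cases, the change is smaller than any prescribed constant for $t\le c\Lambda^4/(\kappa_*\ln N)$, provided $c$ is small and $N$ is large. At each value of $n_1$, at least half of the dimension is even, because $\Pi$ permutes Fock states and so has nonnegative trace. The stationary value of $\langle\chi\rangle$ is thus at least half the bound (6). This proves the bound on $\tau_{\rm eq}$. Starting instead from $\langle\chi\rangle=1$, with $\sigma$ small, gives the last claim of (b).

(c) This follows from Lemma 5, as in Theorem 1. ∎

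Part (a) holds for every even $N$. For $N=20$ it gives $f_\infty=22/21$. The levelling off below 0.8 seen in Ref. [3] must therefore be transient.

### C. Incoherent coupling of the two central modes

For model III we determine the exponent of the rate at fixed $N$. The argument uses standard weak-coupling theory and also covers the other two models.

**Proposition.** Fix $H$ with $\Lambda\ge1$, and in model III fix $\gamma_\downarrow/\gamma_\uparrow$. Let $\gamma$ denote $\kappa$ or $\gamma_\downarrow+\gamma_\uparrow$. Let $\tau_{\rm mix}$ be the time after which any two initial states are within trace distance $1/4$, with both states even in models II and III. Then $\gamma\tau_{\rm mix}$ stays between two positive constants as $\gamma\to0$. These constants may depend on $H$ and $N$.

*Proof.* We first show that only scalars commute with $H$ and the jump operators. In models I and II this follows from Theorems 1 and 2.

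In model III, such an operator $X$ commutes with $n_1-n_2$. It then commutes with each component of $H$ that changes $n_1-n_2$ by a definite amount. These include $V=a_1^\dagger a_++\eta a_+^\dagger a_2$ and $V^\dagger$. It also commutes with

$$[a_2^\dagger a_1,V]=a_2^\dagger a_+-\eta a_+^\dagger a_1 .$$

This operator and $V^\dagger$ span $a_2^\dagger a_+$ and $a_+^\dagger a_1$. Together with $a_1^\dagger a_2$, these generate $\mathfrak{sl}(3)$, so $X$ is a function of $n_-$. Pair hopping then forces $X$ to be constant on the even sector.

Write $\mathcal L=\mathcal L_H+\gamma\mathcal D$, and let $\bar{\mathcal D}$ be the average of $\mathcal D$ over the unitary evolution. It commutes with $\mathcal L_H$, and its jump operators are the Bohr-frequency components of the original ones. Davies' theorem [14] gives, for each $s$,

$$e^{(s/\gamma)\mathcal L}-e^{(s/\gamma)\mathcal L_H}e^{s\bar{\mathcal D}}\to0\qquad(\gamma\to0).$$

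In finite dimension, a Lindblad evolution converges to a unique state if its jump operators are closed under adjoints and only scalars commute with them and with $H$ [15]. This applies to $\mathcal L_H+\bar{\mathcal D}$. So for some $s$, the map $e^{s\bar{\mathcal D}}$ brings any two states within distance $1/8$. Thus $\tau_{\rm mix}\le s/\gamma$ for small $\gamma$.

Conversely, $e^{t\mathcal L}-e^{t\mathcal L_H}=O(\gamma t)$, and unitary evolution keeps orthogonal states orthogonal. This gives the lower bound. ∎

### D. Larger lattices

**Theorem 3.** Consider any connected graph with all $\beta_j=0$. Let $z$ be a mode at the largest distance $d\ge1$ from $\mathcal S$, and suppose that $d_{\rm f}<\infty$. Start from any state with $n_z=0$, and define $\tau_{\rm eq}$ through the distribution of $n_z$. Then

$$\frac{c\,\Lambda^{2d}}{\kappa\ln N}\le\tau_{\rm eq}\le\frac{C\Lambda^{2d_{\rm f}}}{\kappa}(N\Lambda)^\xi .$$

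For an open chain with one noisy end, or a rectangular box of any dimension with one noisy face, $d_{\rm f}=d$. In these cases

$$\tau_{\rm eq}=\frac1\kappa\Big(\frac{UN}{J}\Big)^{2d+o(1)} .$$

*Proof.* The upper bound is Lemma 2. In Lemma 6, a shift is now resonant exactly when $m_z=0$, so that lemma and (6) give the lower bound. In a chain or box, each mode of the last reached layer has exactly one unreached neighbour. Each round therefore adds one layer, and the first round also opens the bonds within the noisy face. ∎

## IV. Conclusions

The relaxation time of the junction is asymptotically inversely proportional to the incoherent rate in all three models. The exponents 0.8–0.9 of Ref. [3] should be read as effective values over a finite range. The placement of the noise appears in the dependence on $UN/J$. For the junction, for chains and for boxes, each further bond between the noise and the slowest mode costs a factor $(UN/J)^2$.

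Our lower bounds are asymptotic, and we do not claim that $N=20$ exceeds $N_0$. We have not determined the $N$ dependence of model III, nor the sharp exponent of model II for rational $\beta\ne0$ and $\kappa\ll J$.

In model II, the sharp exponent 4 concerns equilibration. For the half-filling time $\tau_{1/2}$ we only confine the exponent to the interval $[2,4]$. A heuristic argument suggests an intermediate plateau. The resonance $n_1\approx n_0$ can feed mode 1 only while $n_1<N/2$, and the uniform distribution on that region has $f=11/15$ at large $N$. This would be consistent with the values below 0.8 in Ref. [3], but we have not proved it.

## References

[1] R. Labouvie, B. Santra, S. Heun, S. Wimberger, and H. Ott, Phys. Rev. Lett. **115**, 050601 (2015).

[2] G. Kordas, D. Witthaut, and S. Wimberger, arXiv:1511.02694; M. K. Olsen and J. F. Corney, arXiv:1607.06223; F. Martinet and M. K. Olsen, arXiv:1610.08207.

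[3] D. Fischer and S. Wimberger, arXiv:1712.09885.

[4] D. Poletti, J.-S. Bernier, A. Georges, and C. Kollath, Phys. Rev. Lett. **109**, 045302 (2012).

[5] D. Fang, J. Lu, and Y. Tong, Phys. Rev. Lett. **134**, 140405 (2025); B. Li and J. Lu, arXiv:2406.09115.

[6] M. Choe and M.-J. Kang, arXiv:2612.13133.

[7] N. Cuneo, J.-P. Eckmann, and C. E. Wayne, Nonlinearity **30**, R81 (2017); J.-P. Eckmann and C. E. Wayne, arXiv:1907.12632.

[8] D. Wei, Sci. China Math. **64**, 507 (2021), Theorem 1.3.

[9] L. Hörmander, Acta Math. **119**, 147 (1967).

[10] M. Suzuki, J. Math. Phys. **32**, 400 (1991); A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[11] D. Burgarth and V. Giovannetti, Phys. Rev. Lett. **99**, 100501 (2007).

[12] K. Funo, N. Shiraishi, and K. Saito, New J. Phys. **21**, 013006 (2019).

[13] P. Lochak, Russian Math. Surveys **47**(6), 57 (1992); A. Bols and W. De Roeck, arXiv:1612.04731.

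[14] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[15] D. E. Evans, Commun. Math. Phys. **54**, 293 (1977); M. M. Wolf, *Quantum Channels and Operations: Guided Tour* (lecture notes, 2012), Ch. 7.
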